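\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{An elementary proof of the variational principle for sub-Finsler billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dahinden and del Pino described sub-Finsler billiards in two ways, one symplectic and one variational, and identified the two. We give a short proof of this identification that uses neither the Pontryagin maximum principle nor an auxiliary control system. One direction is a first variation, which produces the reflection law and the conservation of energy together. The other compares two solutions of the eikonal equation that agree on the wall.

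We then show by examples that their conventions on singular boundary points and on abnormal curves cannot be removed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\xi$ be a sub-bundle of the tangent bundle of a smooth manifold $M$. A Lipschitz curve $\gamma$ is \textbf{horizontal} when its velocity lies in $\xi$ at almost all times. A Finsler norm $f$ on the fibres of $\xi$, not necessarily reversible, gives such a curve the \textbf{length} $\len(\gamma):=\int f(\dot\gamma)\,dt$. When $\xi$ is bracket-generating, $(M,\xi,f)$ is called a \textbf{sub-Finsler manifold}. The Hamiltonian orbits of the dual norm of $f$ project to the \textbf{normal geodesics}. There may also be minimisers that are not normal, known as \textbf{strict abnormals} \cite{Mon,LS}.

A \textbf{table} is a closed domain $U\subset M$ with smooth boundary. Dahinden and del Pino \cite{DP} proposed two rules for bouncing off $\partial U$. In the \textbf{symplectic} one, the momentum jumps by a covector conormal to $\partial U$ and keeps its norm. In the \textbf{variational} one, a short arc around the bounce is a shortest way of joining its endpoints while visiting $\partial U$. Their main result \cite[Proposition 4.30]{DP} is that, abnormals aside, both rules give the same trajectories. For the Finsler reflection law see \cite{GT,MP}.

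The proof in \cite{DP} treats the time of the bounce as an unknown. It encodes this unknown in a ``diamond'' control system on $M\times M$ and applies the maximum principle with endpoint conditions. A further argument, using the flat faces of the diamond, shows that the norm of the momentum is conserved. One could invoke instead the hybrid maximum principle, which is also derived from Pontryagin's \cite{DK}. Either route gives only necessary conditions, so the minimality of symplectic trajectories requires a separate proof.

\subsection{Results and structure}

We prove both implications (Theorem~\ref{thm:main}) from the inverse function theorem and the smooth dependence of ODEs on parameters. The simplification comes from minimising length instead of time. Length does not depend on the parametrisation, so every competitor may be taken to touch the wall at time $0$. The two halves of the curve then share one Lagrange multiplier $\nu$ for the length, and the norm of the momentum equals $\nu$ on each half. No separate argument for conservation of energy is needed.

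Section~\ref{sec:geodesics} recalls how velocities and momenta are related. In Section~\ref{sec:billiards} we state the two definitions, pass from minimisers to momenta (Proposition~\ref{prop:necessary}), construct calibrations (Lemma~\ref{lem:calibration}), and deduce the Theorem.

We keep the conventions of \cite{DP}: there is no reflection law where $\xi$ is tangent to the wall, and abnormals are set aside. Section~\ref{sec:examples}, which the proof does not use, shows that the equivalence is false without them.

The tools are classical. The multiplier rule for the endpoint map is standard in sub-Riemannian geometry \cite{ABB}, and the jump condition it gives here is of Weierstrass--Erdmann type. Calibrations built from characteristics go back to Hamilton--Jacobi theory; for unbroken sub-Riemannian geodesics see \cite[Appendix C]{LS} and \cite[Appendix A]{DSV}. Our contribution is to assemble these into a short and complete argument for billiards.

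\section{Sub-Finsler geodesics} \label{sec:geodesics}

\subsection{Velocities and momenta}

As usual, $f$ is smooth away from the zero section and strongly convex. Hence its dual norm
\[ H:T^*M\to\RR,\qquad H(\lambda):=\max\{\lambda(v)\mid v\in\xi,\ f(v)\le 1\}, \]
is smooth away from $\Ann(\xi)$. We write $S_f:=\{H=1\}$, $\pi:T^*M\to M$ for the projection, and $X_H=(\partial_pH,-\partial_xH)$ in canonical coordinates $(x,p)$. For a unit vector $v\in\xi_q$, let $\ell_v\in\xi_q^*$ be the differential of $f|_{\xi_q}$ at $v$. By homogeneity, $\ell_v(v)=1$.

\begin{lemma} \label{lem:legendre}
Let $V$ be a local horizontal vector field with $f(V)\equiv1$, let $v=V(q)$, and let $\lambda\in T_q^*M$. Then
\[ H(\lambda)=\lambda(v)=1 \quad\Longleftrightarrow\quad \lambda|_\xi=\ell_v, \]
and in that case $X_H=(V,-p\,DV)$ at $\lambda$.
\end{lemma}
\begin{proof}
Each side says that the convex function $f-\lambda$ on $\xi_q$ attains its minimum, equal to $0$, at $v$. In that case the non-negative function $H(x,p)-p(V(x))$ vanishes at $\lambda$, so its two terms have the same differential there.
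\end{proof}

In particular, the \textbf{velocity} $d\pi(X_H)$ of a covector $\lambda\in S_f$ is the unit horizontal vector on which $\lambda$ takes the value $1$.

\subsection{Cotangent lifts} \label{ssec:lifts}

Let $\gamma:[a,b]\to M$ be a piecewise smooth horizontal curve of unit speed, lying in a chart over which $\xi$ has a frame $(X_i)$. Write $\dot\gamma=\sum u_i(t)X_i(\gamma)$ and let $V_t$ be the vector field $\sum u_i(t)X_i$ divided by its norm. Thus $\dot\gamma=V_t(\gamma)$ and $f(V_t)\equiv1$.

If we replace $V_t$ by $V_t+sY_t$, with $Y_t$ horizontal, the derivative $J$ of the solution at $s=0$ satisfies the first of the following linear equations along $\gamma$:
\begin{equation} \label{eq:linear}
\dot J=DV_t\,J+Y_t,\qquad\qquad \dot p=-p\,DV_t .
\end{equation}
The second one, for a covector $p(t)$, is the \textbf{adjoint equation}. Together they give
\begin{equation} \label{eq:pairing}
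\tfrac{d}{dt}\,p(J)=p(Y_t).
\end{equation}

The curve $\gamma$ is \textbf{singular} if it is a critical point of the endpoint map, that is, if the vectors $J(b)$ obtained from $J(a)=0$ do not fill $T_{\gamma(b)}M$. By \eqref{eq:pairing}, this happens exactly when the adjoint equation has a non-zero solution annihilating $\xi$.

\begin{corollary} \label{cor:lifts}
Suppose $\gamma$ is smooth. A lift $p$ of $\gamma$ is an orbit of $X_H$ in $S_f$ if and only if it solves the adjoint equation and $p|_\xi=\ell_{\dot\gamma}$. If $\gamma$ is not singular, there is at most one such lift.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:legendre} to $V_t$ at each time. The difference of two such lifts solves the adjoint equation and annihilates $\xi$.
\end{proof}

\section{The two descriptions of the billiard flow} \label{sec:billiards}

\subsection{The table}

Write $U=\{G\le0\}$, with $0$ a regular value of $G$. A point of $\partial U$ is \textbf{regular} if $dG|_\xi\neq0$ there, and $\partial U^\circ$ is the set of such points. Following \cite[Subsection 4.2.2]{DP}, reflections take place only in $\partial U^\circ$. A trajectory may touch $\partial U$ at any point without reflecting. Throughout, $I$ is an open interval.

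\subsection{The symplectic viewpoint}

In \cite{DP} the momentum follows $X_H$ in $S_f$ over $U$, and follows $X_G=(0,-dG)$ in $\{H\le1\}$ over $\partial U$. The second motion runs along a chord of a convex fibre and projects to a point. Variational trajectories have locally finitely many bounces by definition, so the comparison concerns orbits with locally finitely many chords. Collapsing the chords gives:

\begin{definition} \label{def:symplectic}
A continuous curve $\gamma:I\to U$ is a \textbf{(reduced) billiard trajectory} if there are a locally finite set $A\subset I$ and a lift $\lambda:I\setminus A\to S_f$ such that:
\begin{itemize}
\item $\lambda$ follows $X_H$.
\item For each $t\in A$ we have $\gamma(t)\in\partial U^\circ$, and $\lambda(t^-)-\lambda(t^+)=c\,dG$ for some $c>0$.
\end{itemize}
\end{definition}

Reflections are automatically transverse (compare \cite[Subsection 2.2]{BI} for normed spaces):

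\begin{lemma} \label{lem:transverse}
Let $\lambda^\pm\in S_f$ lie over a point of $\partial U^\circ$ and have velocities $v^\pm$. If $\lambda^--\lambda^+=c\,dG$ with $c\ne0$, then $c\,dG(v^-)>0>c\,dG(v^+)$.
\end{lemma}
\begin{proof}
The covectors $\lambda^\pm$ differ on $\xi$. By Lemma~\ref{lem:legendre}, $\lambda^+(v^-)<1=\lambda^-(v^-)$ and $\lambda^-(v^+)<1=\lambda^+(v^+)$.
\end{proof}

\subsection{The variational approach}

Given a submanifold $N\subset M$, we say that a horizontal curve meeting $N$ is \textbf{shortest through $N$} if no horizontal curve in $M$ that has the same endpoints and meets $N$ is shorter. This property passes to subarcs that meet $N$. For $N=M$ it is ordinary minimality. Since least time at speed at most $1$ means least length at unit speed, \cite[Definition 4.26]{DP} reads:

\begin{definition} \label{def:variational}
A \textbf{variational billiard trajectory} is a piecewise smooth horizontal curve $\gamma:I\to U$ of unit speed, with a locally finite set $A$ of non-smooth times, such that for each $t\in I$ and all small $\varepsilon>0$:
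\begin{itemize}
\item If $t\notin A$, then $\gamma|_{[t-\varepsilon,t+\varepsilon]}$ is shortest through $M$.
\item If $t\in A$, then $\gamma(t)\in\partial U^\circ$ and $\gamma|_{[t-\varepsilon,t+\varepsilon]}$ is shortest through $\partial U$.
\end{itemize}
\end{definition}

\subsubsection{From minimisers to momenta}

One computation covers both items.

\begin{proposition} \label{prop:necessary}
Let $\gamma:[a,b]\to M$ be as in Subsection~\ref{ssec:lifts}, with $a<0<b$, and smooth on the halves $[a,0]$ and $[0,b]$. Suppose that $q:=\gamma(0)$ lies in a submanifold $N$ and that $\gamma$ is shortest through $N$. Then there are $\nu\in\{0,1\}$ and a solution $p$ of the adjoint equation on each half, with $(\nu,p)\not\equiv0$, such that
\[ p|_\xi=\nu\,\ell_{\dot\gamma},\qquad\qquad p(0^-)-p(0^+)\in\Ann(T_qN). \]
In particular, $H(p)=\nu$ on both halves.
\end{proposition}
\begin{proof}
A \emph{variation} is a pair $(w,Y)$, where $w\in T_qN$ and $Y_t$ is a horizontal vector field that is smooth on each half. Let $J$ be the continuous solution of \eqref{eq:linear} with $J(0)=w$. With $n=\dim M$, consider the linear map
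\[ D(w,Y):=\Big(J(a),\ J(b),\ \int_a^b\ell_{\dot\gamma}(Y_t)\,dt\Big)\in\RR^{2n+1}. \]

We claim that $D$ is not onto. Otherwise, choose variations $(w_j,Y^j)$ that it sends to a basis. For small $s\in\RR^{2n+1}$, solve
\[ \dot\gamma_s=\Big(V_t+\sum_j s_jY^j_t\Big)(\gamma_s) \]
forwards and backwards from a point $\gamma_s(0)\in N$, chosen smoothly in $s$ with value $q$ and partial derivatives $w_j$ at $s=0$. The map $s\mapsto(\gamma_s(a),\gamma_s(b),\len(\gamma_s))$ is smooth. Because $f(V_t)\equiv1$, its partial derivatives at $0$ are the vectors $D(w_j,Y^j)$. By the inverse function theorem, some $\gamma_s$ has the endpoints of $\gamma$ and is shorter, a contradiction.

Hence there is a non-zero triple $(p_a,p_b,\nu)$, which we scale so that $\nu\in\{0,1\}$, with
\[ p_b(J(b))-p_a(J(a))=\nu\int_a^b\ell_{\dot\gamma}(Y_t)\,dt \]
for all variations. Let $p$ solve the adjoint equation on each half, with $p(a)=p_a$ and $p(b)=p_b$. Integrating \eqref{eq:pairing} over the two halves and subtracting the last identity gives
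\[ \big(p(0^-)-p(0^+)\big)(w)=\int_a^b(p-\nu\,\ell_{\dot\gamma})(Y_t)\,dt. \]
As $w$ and $Y$ are arbitrary and independent, both sides vanish identically. This yields the two conditions, and $H(p)=\nu$ follows from Lemma~\ref{lem:legendre}.
\end{proof}

For $N=\partial U$, the Proposition says that the variational reflection law is a conormal jump preserving $H$. This holds at every point of $\partial U$, regular or not.

\subsubsection{From momenta to minimisers}

A function $u$ with $H(du)=1$ is a \textbf{calibration}. It satisfies $du\le f$ on $\xi$, so its increase along a horizontal curve is at most the length of that curve. We need calibrations with prescribed values on a hypersurface.

\begin{lemma} \label{lem:calibration}
Let $\lambda$ be an orbit of $X_H$ in $S_f$ whose projection $\gamma$ is transverse to a hypersurface $\Sigma$ at $q=\gamma(0)$. Let $\sigma$ be a smooth function with $\sigma(q)=0$ and $\lambda(0)-d\sigma_q\in\Ann(T_q\Sigma)$. Then, near $q$, there is a calibration $u$ with $u=\sigma$ on $\Sigma$ and $u(\gamma(t))=t$ for small $t$.
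\end{lemma}
\begin{proof}
Let $g$ be a local defining function of $\Sigma$, so that $\lambda(0)=d\sigma_q+c_0\,dg_q$. The derivative of $c\mapsto H(d\sigma_q+c\,dg_q)$ at $c_0$ is $dg(\dot\gamma(0))\neq0$. We can therefore solve $H(d\sigma_z+c(z)\,dg_z)=1$ smoothly for $z\in\Sigma$ near $q$, with $c(q)=c_0$. With $\phi^t$ the flow of $X_H$, set
\[ \Lambda(t,z):=\phi^t\big(d\sigma_z+c(z)\,dg_z\big)\in S_f. \]
By transversality, $\pi\circ\Lambda$ is a diffeomorphism near $(0,q)$. Define $u$ by $u(\pi\circ\Lambda(t,z))=t+\sigma(z)$.

Let $\theta=p\,dx$ be the Liouville form. Homogeneity gives $\theta(X_H)=H$, so $\phi^t$ preserves $\theta$ by Cartan's formula. Hence $\Lambda^*\theta=dt+d(\sigma|_\Sigma)=(\pi\circ\Lambda)^*du$. This says that $du=\Lambda(t,z)$ at the point $\pi\circ\Lambda(t,z)$, so $H(du)=1$.
\end{proof}

\subsection{The two descriptions agree}

\begin{theorem} \label{thm:main}
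Let $U$ be a table in a sub-Finsler manifold $(M,\xi,f)$.
\begin{itemize}
\item[(a)] Every billiard trajectory is a variational billiard trajectory.
\item[(b)] Near each time, a variational billiard trajectory is a billiard trajectory, or else it is a singular curve of $\xi$.
\item[(c)] Among curves with no singular arcs, the billiard trajectories are exactly the variational billiard trajectories.
\end{itemize}
\end{theorem}
\begin{proof}
(a) By Lemmas~\ref{lem:legendre} and~\ref{lem:transverse}, a billiard trajectory $\gamma$ is horizontal, has unit speed, and fails to be smooth exactly at its reflections. Shift the time under study to $0$, put $q=\gamma(0)$, and choose $\sigma$ with $\sigma(q)=0$ and $d\sigma_q=\lambda(0^-)$.

Suppose $0$ is a reflection. The incoming and outgoing orbits, each prolonged through $t=0$ in $T^*M$, project transversely to $\partial U$ by Lemma~\ref{lem:transverse}. By the reflection law, Lemma~\ref{lem:calibration} applies to both with the same $\sigma$. We obtain calibrations $u^\pm$ on a neighbourhood $W$ of $q$ with
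\[ u^-=u^+\ \text{ on }\partial U\cap W,\qquad\qquad u^\pm(\gamma(\pm\varepsilon))=\pm\varepsilon. \]
Near $q$, the norm $f$ dominates a multiple of the Euclidean norm of a chart. So, for small $\varepsilon$, a horizontal curve of length at most $2\varepsilon$ starting at $\gamma(-\varepsilon)$ stays in $W$. If such a curve $\eta$ passes through $z\in\partial U$ and ends at $\gamma(\varepsilon)$, then
\[ \len(\eta)\ \ge\ \big(u^-(z)+\varepsilon\big)+\big(\varepsilon-u^+(z)\big)\ =\ 2\varepsilon. \]
Thus $\gamma|_{[-\varepsilon,\varepsilon]}$ is shortest through $\partial U$.

If $0$ is not a reflection, apply Lemma~\ref{lem:calibration} to any hypersurface transverse to $\gamma$ at $q$. The same estimate holds with $u^-=u^+=u$ and $z$ any point of $\eta$.

(b) Apply Proposition~\ref{prop:necessary} to a short arc around the given time, shifted to $0$. Take $N=\partial U$ if $0\in A$, and $N=M$ otherwise. Then $p(0^-)-p(0^+)=c\,dG$, with $c=0$ if $0\notin A$.

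If $\nu=0$, then $p$ annihilates $\xi$. Since $dG|_\xi\ne0$ at the breaks, $c=0$ in both cases. So $p$ is a non-zero solution of the adjoint equation on the whole arc, and the arc is singular.

If $\nu=1$, then $p$ is an orbit of $X_H$ in $S_f$ on each half, by Corollary~\ref{cor:lifts}. For $0\notin A$ we are done. For $0\in A$ we have $c\neq0$, because $\gamma$ is not smooth at $0$. As $\gamma$ arrives from $\{G\le0\}$, we have $dG(\dot\gamma(0^-))\ge0$, and Lemma~\ref{lem:transverse} forces $c>0$.

(c) One implication is (a). For the other, (b) provides a lift as in Definition~\ref{def:symplectic} near each time. These lifts agree on overlaps by Corollary~\ref{cor:lifts}, so they define a lift over $I$.
\end{proof}

The proof of (b) gives a billiard trajectory whenever some multiplier has $\nu=1$, even if the arc is also singular. The only exceptions are therefore the arcs all of whose multipliers have $\nu=0$. These are the strict abnormals of the minimisation problem, which \cite{DP} discards. Contact structures have no singular arcs, so for them (c) applies to all trajectories.

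\begin{remark}
Intervals with endpoints need no new argument. In (a), prolong the orbit in $T^*M$. In (b), apply Proposition~\ref{prop:necessary} with $N=M$ to a short terminal arc. \hfill$\triangle$
\end{remark}

\begin{remark} \label{rem:singularPoints}
If both definitions allow bounces at non-regular points, a variational trajectory with no singular arcs is still a billiard trajectory. Indeed, $\nu=0$ would make one half singular, so only the sign of $c$ needs a new proof. The endpoint maps of both halves are submersions. Hence there is a family $\gamma_s$ with fixed endpoints for which $w:=\partial_s\gamma_s(0)|_{s=0}$ satisfies $dG(w)=1$. For small $s>0$ these curves leave $U$, so they meet $\partial U$. By \eqref{eq:pairing},
\[ 0\le\partial_s\len(\gamma_s)|_{s=0}=\big(p(0^-)-p(0^+)\big)(w)=c. \]
The converse implication fails at such points, as we see next. \hfill$\triangle$
\end{remark}

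\section{Examples at the edge of the Theorem} \label{sec:examples}

In each example the listed frame of $\xi$ is declared orthonormal.

\subsection{A non-regular point in the Heisenberg group}

\begin{example}
Take the frame $\partial_x-\frac y2\partial_z$, $\partial_y+\frac x2\partial_z$ on $\RR^3$ and the table $\{z\ge0\}$, with $G=-z$. The origin is not regular. A jump there from $dx$ to $dx+dz$ has $c=1$ and preserves $H$. It produces the non-smooth curve
\[ \gamma(t)=(t,0,0)\ \text{ for }t\le0,\qquad \gamma(t)=\big(\sin t,\ 1-\cos t,\ \tfrac12(t-\sin t)\big)\ \text{ for }t\ge0. \]
Since $\gamma(-\varepsilon)\in\partial U$, every competitor meets $\partial U$. If $\gamma|_{[-\varepsilon,\varepsilon]}$ were shortest through $\partial U$, it would be shortest through $M$. It would then be smooth, by Proposition~\ref{prop:necessary} and the absence of singular arcs. So (a) fails if such jumps count as reflections. \hfill$\triangle$
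\end{example}

\subsection{Singular arcs}

The next example adapts the branching geodesics of Mietton and Rizzi \cite{MR}. It shows that local lifts need not patch together across a singular arc.

\begin{example}
Take the frame $\partial_x$, $\partial_y+\alpha(x,y)\partial_z$ on $\RR^3$, where $\partial_x\alpha=B:=y+\beta(x)$ and $\beta$ is smooth with zero set $[-1,1]$. Normal geodesics lift plane curves of curvature $p_zB$, with $p_z$ constant. Follow the $x$-axis with $p_z=0$ until $x=0$, and continue with $p_z=1$. Both solutions run along the axis for $|x|\le1$, so the resulting curve is locally a normal geodesic. By (a), a bounded piece of it is variational in any table containing it in its interior.

A global lift would have $p_z=0$, because the projection is straight for $x<-1$, where $B\neq0$. But the projection bends after $x=1$. So the hypothesis of (c) cannot be weakened to local normality. \hfill$\triangle$
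\end{example}

Lastly, the second alternative in (b) can occur at a bounce even if both halves are normal geodesics. We use a theorem of Liu and Sussmann \cite{LS}, which extends \cite{Mon}: for any smooth metric on $\ker(dz-y^2dx)$ in $\RR^3$, sufficiently short arcs of the $x$-axis are minimisers.

\begin{example}
Let $h(x)=e^{-1/x^2}$ and $k(x)=\sgn(x)h(x)$, both extended by $0$ at $x=0$. On $\{|y|<1\}\subset\RR^5_{x,y,z,w,r}$ take the bracket-generating frame
\[ \frac{\partial_x+y^2\partial_z+(h(x)y+y^3)\partial_w}{1+k(x)y},\qquad\partial_y,\qquad\partial_r, \]
the table $\{r\ge0\}$, and the curve $\gamma(t)=(t,0,0,0,|t|)/\sqrt2$. Consider a horizontal curve from $\gamma(-\varepsilon)$ to $\gamma(\varepsilon)$ meeting $\{r=0\}$. For small $\varepsilon$, its projections to $(x,y,z)$ and to $r$ each have length at least $\sqrt2\,\varepsilon$. By Minkowski's inequality its length is at least $2\varepsilon$, so $\gamma|_{[-\varepsilon,\varepsilon]}$ is shortest through $\partial U$.

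Along $\gamma$, Hamilton's equations reduce to $k=\sqrt2\,p_wh$ with $p_w$ constant. Each half is thus normal, with $p_w=\pm1/\sqrt2$, and $\gamma$ is variational. A reflection changes only $p_r$, so $\gamma$ is not a billiard trajectory near $0$. \hfill$\triangle$
\end{example}

\end{document}
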